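\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,cite,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Global Classical Solutions to a Keller--Segel--(Navier--)Stokes System with Density-suppressed Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large-data classical solvability of the chemotaxis--fluid system
\begin{equation*}
\begin{cases}
n_t+u\cdot\nabla n=\Delta(\gamma(c)n)\\
c_t+u\cdot\nabla c-\Delta c+c=n\\
u_t+\kappa(u\cdot\nabla)u-\Delta u+\nabla P=n\nabla\Phi,\qquad\nabla\cdot u=0
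\end{cases}
\end{equation*}
in a smooth bounded domain $\Omega\subset\R^N$ under no-flux and no-slip boundary conditions. The motility $\gamma$ is non-increasing and tends to zero at infinity. For large data and without a damping source, only generalized solutions of this problem seem to have been known.

We prove that the degeneracy is not reached in finite time for several classes of motilities. To this end we compare the elliptic potential of $n$ with solutions of heat equations on time intervals so short that convection is a small perturbation, and we combine this comparison with estimates that do not depend on the flow.

When $N=2$ and the fluid obeys the full Navier--Stokes equations, all solutions are global and bounded provided that $\gamma$ decays more slowly than every exponential. For $\gamma(c)=e^{-\chi c}$, where unbounded solutions are known to exist, we obtain global classical solutions for every mass. When $N=3$ and $\kappa=0$, we prove global existence and boundedness for a class of motilities containing $\gamma(c)=(1+c)^{-k}$ for all $0<k<3$. No smallness of the initial data is required.
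\end{abstract}

\section{Introduction}
Some bacteria secrete a chemical that slows down their own random motion. Experiments and modeling in \cite{Liu11,Fu12} show that this feedback generates spatial patterns. If $n$ denotes the cell density and $c$ the signal concentration, and if proliferation is neglected, the model is
\begin{equation}\label{free}
\begin{cases}
n_t=\Delta(\gamma(c)n)\\
c_t-\Delta c+c=n,
\end{cases}
\end{equation}
with a decreasing motility $\gamma$. Since
\begin{equation*}
\Delta(\gamma(c)n)=\nabla\cdot\big(\gamma(c)\nabla n-|\gamma'(c)|\,n\nabla c\big),
\end{equation*}
this is an attractive Keller--Segel system whose diffusion degenerates where $c$ is large.

Early results on \eqref{free} needed a positive lower bound for $\gamma$ \cite{TW17}, a smallness condition \cite{YK17} or a logistic source \cite{JKW18}. Fujie and Jiang \cite{FJ20,FJ21} removed these restrictions by observing that $w=(I-\Delta)^{-1}[n]$ satisfies
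\begin{equation}\label{freeid}
w_t+\gamma(c)n=(I-\Delta)^{-1}[\gamma(c)n]\leq\gamma(0)w,
\end{equation}
and by bounding $c$ pointwise in terms of $w$. It is now known that solutions of \eqref{free} are bounded when $N=2$ and $\gamma$ decays more slowly than every exponential \cite{FJ21b}, and when $N\geq3$ and $\gamma(c)=c^{-k}$ with $k<\frac N{N-2}$ \cite{FS22,JLZ22}. For $\gamma(c)=e^{-c}$ and $N=2$ there is a critical mass, above which solutions may become unbounded, but only in infinite time \cite{FJ21,JW20,BLT21}.

Swimming bacteria are carried by the surrounding liquid and act on it through buoyancy \cite{Tuval}. Taking this into account leads to the problem
\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\nabla n=\Delta(\gamma(c)n)&x\in\Omega,\ t>0\\
c_t+u\cdot\nabla c-\Delta c+c=n&x\in\Omega,\ t>0\\
u_t+\kappa(u\cdot\nabla)u-\Delta u+\nabla P=n\nabla\Phi,\quad\nabla\cdot u=0\quad&x\in\Omega,\ t>0\\
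\partial_\nu n=\partial_\nu c=0,\quad u=0&x\in\partial\Omega,\ t>0\\
(n,c,u)(x,0)=(n_0,c_0,u_0)(x)&x\in\Omega,
\end{cases}
\end{equation}
where $u$ is the fluid velocity, $P$ the pressure, $\Phi$ a given potential and $\kappa\in\{0,1\}$.

Much less is known about \eqref{sys} than about \eqref{free}. With a logistic source added, bounded classical solutions of a planar system with signal-dependent diffusion were obtained by Jin \cite{Jin18}. Without a source, Tian and Winkler \cite{TiW23} constructed global very weak solutions for $\kappa=0$ and motilities that may decay algebraically. A recent account of the problem is given by Ma, Pang and Wang \cite[Section 1]{MPW25}. They record global solvability only in generalized senses, and explain that for $\kappa=1$ the available information on $u$ seems too weak to exploit the analogue of \eqref{freeid}.

Classical solutions have been found for neighboring planar models. These include systems in which the signal is consumed and hence bounded a priori \cite{FW24,MPW25}, and systems with constant cell diffusivity and either small mass \cite{Win20} or a decaying sensitivity \cite{BLM18,AH26}. None of them degenerates at large values of $c$. As far as we know, it has remained open whether \eqref{sys} with a decaying motility has global classical solutions for large data, even when $N=2$.

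We answer this question affirmatively in the following cases.
\begin{enumerate}[(I)]
\item If $N=2$, the Navier--Stokes-coupled system has bounded global classical solutions for every motility that decays more slowly than all exponentials; see Theorem \ref{TH1}. This is the condition known for \eqref{free}, and boundedness fails for exponential decay.
\item If $N=3$, the Stokes-coupled system has bounded global classical solutions for a class of motilities which includes $(1+c)^{-k}$ in the whole range $k<3=\frac N{N-2}$; see Theorem \ref{TH2}.
\item If $N=2$ and $\gamma(c)=e^{-\chi c}$, or more generally if $\gamma\leq1$ is log-convex, no solution of the Navier--Stokes-coupled system blows up in finite time, whatever its mass; see Theorem \ref{TH3}.
\end{enumerate}

Let us explain the difficulty and how we deal with it. In the presence of a flow, \eqref{freeid} becomes
\begin{equation}\label{introid}
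w_t+\gamma(c)n=(I-\Delta)^{-1}[\gamma(c)n]-(I-\Delta)^{-1}[\nabla\cdot(nu)].
\end{equation}
The last term has no sign and is of the same order as $u\cdot\nabla w$. Thus Gronwall's inequality can no longer be applied at a fixed point $x$. We therefore keep the term $\gamma(c)n$, which is simply discarded in the fluid-free Gronwall argument. Let $d$ be the minimum of $\gamma(c)$ up to the time under consideration. Since $n=w-\Delta w\geq0$, identity \eqref{introid} shows that $w$ is a subsolution of a forced heat equation with diffusivity $d$. We use this fact on a time step $h$. Given suitable integrability of $nu$, we obtain
\begin{equation}\label{introest}
\sup_t\|w\|_{L^\infty(\Omega)}\leq2\sup_t\|e^{dh\Delta}w\|_{L^\infty(\Omega)}+Cd^{-\frac34}h^{\frac14}+C.
\end{equation}
We also show that the bound $c\leq2w+C$ survives convection, so that $d$ is controlled from below by the left-hand side of \eqref{introest}. Choosing $h$ as a power of $d$ then closes the estimate.

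The integrability of $nu$ is obtained differently in the two dimensions. For $N=2$ we show that conservation of mass alone bounds the Navier--Stokes velocity in $L^{12}(\Omega)$, uniformly in time. This removes the obstacle described in \cite{MPW25}. For $N=3$, and for exponential motilities in the plane, we construct functionals
\begin{equation*}
\io n^qH(\gamma(c))\,dx\qquad\text{and}\qquad\io n\Big(\log n+\gamma(c)+\frac{\gamma(c)^3}6\Big)dx,
\end{equation*}
whose evolution can be estimated for an arbitrary incompressible flow. The first yields a bound for $n$ in $L^q(\Omega)$ with $q<1+\frac1k$. For $k\geq2$ this exponent lies below $\frac32$, so the signal equation alone does not bound $c$. Estimate \eqref{introest} lowers the required exponent to any $q>\frac43$, which gives the range $k<3$.

Section 2 contains the statements of our results, and Section 3 collects the linear estimates that we need. The comparison argument and the upper bound of $c$ are given in Section 4. Theorems \ref{TH1} and \ref{TH2} are proved in Section 5, and exponentially decaying motilities are treated in Section 6.

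\section{Main Results}
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $\Phi\in C^2(\overline\Omega)$, and
\begin{equation*}
\text{either }\ N=2,\ \kappa\in\{0,1\},\qquad\text{or }\ N=3,\ \kappa=0.
\end{equation*}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\cP$ for the Helmholtz projection and $\cA$ for the Stokes operator with no-slip boundary conditions. The initial data satisfy
\begin{equation}\label{ini}
0\leq n_0,c_0\in W^{1,\infty}(\Omega),\quad n_0\not\equiv0,\quad u_0\in D(\cA^\alpha)\ \text{ for some }\alpha\in(\tfrac34,1),
\end{equation}
and we put $\Lambda=\io n_0\,dx$. For the motility we always assume
\begin{equation*}
\mathrm{(A0)}:\quad\gamma\in C^3[0,\infty),\quad\gamma>0,\quad\gamma'\leq0,\quad\lim_{s\to\infty}\gamma(s)=0.
\end{equation*}
Classical solutions and their uniqueness are understood as in Theorem \ref{local} below. A global solution is called uniformly-in-time bounded if
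\begin{equation*}
\sup_{t>0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|\cA^\alpha u(t)\|_2\big)<\infty.
\end{equation*}

Our first result concerns the planar problem.
\begin{theorem}\label{TH1}
Let $N=2$ and $\kappa\in\{0,1\}$. Suppose that $\gamma$ satisfies $\mathrm{(A0)}$ and
\begin{equation*}
\mathrm{(A1)}:\quad\lim_{s\to\infty}e^{\chi s}\gamma(s)=\infty\quad\text{for every }\chi>0.
\end{equation*}
Then for all data satisfying \eqref{ini}, problem \eqref{sys} has a unique global classical solution, and this solution is uniformly-in-time bounded.
\end{theorem}

\begin{remark}
Examples are $\gamma(s)=\gamma_0(1+s)^{-k}$ and $\gamma(s)=\gamma_0e^{-(1+s)^\theta}$ with arbitrary $\gamma_0,k>0$ and $\theta\in(0,1)$. Theorem \ref{TH1} is false for $\gamma(s)=e^{-s}$. Indeed, if $\Phi\equiv0$ and $u_0\equiv0$, then \eqref{sys} reduces to \eqref{free}, which has unbounded solutions in this case \cite{FJ21}.
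\end{remark}

\begin{remark}
Suppose that $N=2$ and $\inf c_0>0$. By \cite[Lemma 2.3]{AH26}, whose proof uses only the signal equation and conservation of mass, $c\geq c_*$ with some $c_*>0$ depending only on $\Omega$, $\Lambda$ and $\inf c_0$. We may thus alter $\gamma$ on $[0,c_*)$. Hence Theorem \ref{TH1} also covers the singular motilities $\gamma(s)=s^{-k}$, $k>0$, for such data.
\end{remark}

In three dimensions we need a structural condition.
\begin{theorem}\label{TH2}
Let $N=3$ and $\kappa=0$. Suppose that $\gamma$ satisfies $\mathrm{(A0)}$ and that for some $k\in(0,3)$,
\begin{equation*}
\mathrm{(A2)}:\quad\gamma\gamma''\geq\Big(1+\frac1k\Big)|\gamma'|^2\ \text{ on }[0,\infty)\qquad\text{and}\qquad(k^2-1)\gamma(0)<k^2.
\end{equation*}
Then for all data satisfying \eqref{ini}, problem \eqref{sys} has a unique global classical solution, and this solution is uniformly-in-time bounded.
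\end{theorem}

\begin{remark}
The first inequality in $\mathrm{(A2)}$ says that $\gamma^{-1/k}$ is concave. The second is void for $k\leq1$, and it holds for all $k<3$ if $\gamma(0)\leq\frac98$. In particular, $\gamma(s)=(1+s)^{-k}$ is admissible for every $k\in(0,3)$.
\end{remark}

Finally, we consider motilities with exponential decay.
\begin{theorem}\label{TH3}
Let $N=2$ and $\kappa\in\{0,1\}$, and assume $\mathrm{(A0)}$ and \eqref{ini}.
\begin{enumerate}[(i)]
\item If
\begin{equation*}
\mathrm{(A3)}:\quad\gamma\gamma''\geq|\gamma'|^2\ \text{ on }[0,\infty)\qquad\text{and}\qquad\gamma(0)\leq1,
\end{equation*}
then \eqref{sys} has a unique global classical solution, and for all $t>0$,
\begin{equation}\label{entgrowth}
\io n(t)\log n(t)\,dx\leq\io n_0\log n_0\,dx+\frac76\Lambda+\frac32\Lambda t.
\end{equation}
\item There is $\varepsilon_0>0$ depending only on $\Omega$ with the following property. If $\inf_{s\geq0}e^{\chi s}\gamma(s)>0$ for some $\chi>0$ and $\chi\Lambda\leq\varepsilon_0$, then \eqref{sys} has a unique global classical solution, which is uniformly-in-time bounded.
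\end{enumerate}
\end{theorem}

\begin{remark}
Condition $\mathrm{(A3)}$ holds for $\gamma(s)=e^{-\chi s}$ with any $\chi>0$. The number $\gamma(0)$ is the largest cell diffusivity, measured in units of the signal diffusivity. The restrictions on it in $\mathrm{(A2)}$ and $\mathrm{(A3)}$ enter only through Lemmas \ref{Lq} and \ref{entropy}, and we do not know whether they can be dropped. The case $N=3$, $k\geq3$ is also left open.
\end{remark}

\section{Preliminaries}
We first state the local theory. It follows from the usual fixed point argument and parabolic regularity, as in \cite[Lemma 2.1]{Win12} and, for signal-dependent diffusion, \cite{Jin18} and \cite[Lemma 2.1]{MPW25}. We do not repeat the proof.

\begin{theorem}\label{local}
Assume $\mathrm{(A0)}$ and \eqref{ini}. There are $\Tm\in(0,\infty]$ and a classical solution of \eqref{sys} on $[0,\Tm)$ such that
\begin{gather*}
n,c,u\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm)),\\
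c\in L^\infty_{loc}([0,\Tm);W^{1,\infty}(\Omega)),\qquad u\in C^0([0,\Tm);D(\cA^\alpha)).
\end{gather*}
It is unique up to the addition of functions of time to $P$. For $t>0$ we have $n,c>0$ in $\overline\Omega$ and $\io n\,dx=\Lambda$. If $\Tm<\infty$, then
\begin{equation*}
\limsup_{t\nearrow\Tm}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|\cA^\alpha u(t)\|_2\big)=\infty.
\end{equation*}
\end{theorem}

When proving bounds in Sections 4 and 5, we shift the origin of time slightly, so that the solution belongs to $C^{2,1}(\overline\Omega\times[0,\Tm))$ and $n>0$ there. We set $t_0=\min\{1,\frac12\Tm\}$ and note that the solution is bounded on $[0,t_0]$. The letter $C$ denotes positive constants which may depend on the data and on the bounds assumed in the statement being proved, but not on $x$, $t$ or the auxiliary parameters $T$, $d$, $h$, $\sigma$.

Let $A=I-\Delta$ with homogeneous Neumann boundary conditions, and let $S(t)=e^{-tA}$. The operators $S(t)$ and $A^{-1}$ preserve order, $S(t)1=e^{-t}$, and
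\begin{equation}\label{tail}
S(\sigma)A^{-1}f=\int_\sigma^\infty S(s)f\,ds\qquad\text{for }\sigma\geq0.
\end{equation}
We use the following known facts. See \cite[Lemma 1.3]{Win10} for (i), \cite{Davies,CK15} for (ii), and \cite{HP97}, applied to $e^{t/3}z$, for (iii).

\begin{lemma}\label{heat}
\begin{enumerate}[(i)]
\item Let $1<p\leq r\leq\infty$ with $p<\infty$. If $F\in C^1(\overline\Omega;\R^N)$ vanishes on $\partial\Omega$, then for $t>0$,
\begin{equation*}
\|\nabla S(t)f\|_r+\|S(t)\nabla\cdot F\|_r\leq Ce^{-t}\big(1+t^{-\frac12-\frac N2(\frac1p-\frac1r)}\big)(\|f\|_p+\|F\|_p).
\end{equation*}
\item There is $a\geq1$ such that for $0<t\leq1$ the kernel of $S(t)$ lies between $a^{-1}t^{-N/2}e^{-a|x-y|^2/t}$ and $at^{-N/2}e^{-|x-y|^2/(at)}$. In particular, for $f\geq0$,
\begin{equation}\label{harnack}
S(s)f\leq a^2(s'/s)^{N/2}S(s')f\qquad\text{whenever }0<a^2s\leq s'\leq1.
\end{equation}
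\item If $z\in C^{2,1}(\overline\Omega\times[0,t])$ satisfies $z_t+Az=f$ and $\partial_\nu z=0$, then
\begin{equation*}
\int_0^te^s\|z\|^3_{W^{2,3}(\Omega)}ds\leq C\|z(0)\|^3_{W^{2,3}(\Omega)}+C\int_0^te^s\|f\|_3^3\,ds.
\end{equation*}
\end{enumerate}
\end{lemma}

The next lemma is Nash's estimate \cite{Nash}, which is unaffected by an incompressible drift; compare \cite[Lemma 2.2]{AH26}.

\begin{lemma}\label{nash}
Let $U(t,s)$ be the solution operator of $z_t+u\cdot\nabla z+Az=0$. It preserves order, and there is $C_\Omega\geq1$ depending only on $\Omega$ such that
\begin{equation}\label{nashest}
\|U(t,s)f\|_r\leq C_\Omega e^{-(t-s)}\big(1+(t-s)^{-\frac N2(\frac1p-\frac1r)}\big)\|f\|_p\qquad\text{for }1\leq p\leq r\leq\infty.
\end{equation}
The same bound holds for $S(t-s)$. Moreover,
\begin{equation}\label{cLr}
\|c(t)\|_r\leq C+C\sup_{s\leq t}\|n(s)\|_p\qquad\text{if }0\leq\frac1p-\frac1r<\frac2N.
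\end{equation}
\end{lemma}
\begin{proof}
The operator $V(t,s)=e^{t-s}U(t,s)$ preserves order, constants and integrals, so it is a contraction on every $L^p(\Omega)$. For $z=V(t,s)f$ we have $\frac d{dt}\|z\|_2^2=-2\|\nabla z\|_2^2$. Together with
\begin{equation*}
\|z\|_2^{2+\frac4N}\leq C\big(\|\nabla z\|_2^2+\|z\|_1^2\big)\|z\|_1^{\frac4N},
\end{equation*}
this gives $\|z\|_2\leq C(1+(t-s)^{-N/4})\|f\|_1$ with $C=C(\Omega)$. The adjoint of $V$ solves an equation of the same type backward in time, so the same bound holds from $L^2(\Omega)$ to $L^\infty(\Omega)$. Composition gives \eqref{nashest} for $(p,r)=(1,\infty)$, and interpolation gives the other cases. Finally, \eqref{cLr} follows from
\begin{equation}\label{cduh}
c(t)=U(t,0)c_0+\int_0^tU(t,s)n(s)\,ds.\qedhere
\end{equation}
\end{proof}

We also need the smoothing estimates of the Stokes semigroup \cite{Giga}. The case $p=1$ below is the dual of the $L^{r'}$--$L^\infty$ estimate, which follows from the case $p>1$ and the Gagliardo--Nirenberg inequality.

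\begin{lemma}\label{stokes}
Let $1\leq p\leq r<\infty$ with $r>1$, and let $j\in\{0,1\}$. There are $\mu,C>0$ such that for $t>0$,
\begin{equation*}
\|\nabla^je^{-t\cA}\cP f\|_r\leq Ce^{-\mu t}t^{-\frac j2-\frac N2(\frac1p-\frac1r)}\|f\|_p,
\end{equation*}
and, if $p>1$,
\begin{equation*}
\|e^{-t\cA}\cP\nabla\cdot F\|_r\leq Ce^{-\mu t}t^{-\frac12-\frac N2(\frac1p-\frac1r)}\|F\|_p.
\end{equation*}
\end{lemma}

\section{Comparison under Convection and the Upper Bound of $c$}
In this section we work with the functions
\begin{equation*}
w=A^{-1}[n]\geq0\qquad\text{and}\qquad g=A^{-1}[\nabla\cdot(nu)].
\end{equation*}
We begin with the convective form of the identity \eqref{freeid} of \cite{FJ20,FJ21}, and rewrite it with a free diffusivity $d$.

\begin{lemma}\label{key}
In $\Omega\times(0,\Tm)$ we have
\begin{equation}\label{keyid}
w_t+\gamma(c)n=A^{-1}[\gamma(c)n]-g,\qquad0\leq A^{-1}[\gamma(c)n]\leq\gamma(0)w.
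\end{equation}
Moreover, for all $d>0$ and $0<h\leq t<\Tm$,
\begin{equation}\label{duh}
w(t)=S(dh)w(t-h)+\int_0^hS(d\sigma)\Big[(d-\gamma(c))n+A^{-1}[\gamma(c)n]-g\Big](t-\sigma)\,d\sigma.
\end{equation}
\end{lemma}
\begin{proof}
Since $\partial_\nu(\gamma(c)n)=0$, the first equation of \eqref{sys} reads
\begin{equation*}
n_t+A[\gamma(c)n]=\gamma(c)n-\nabla\cdot(nu).
\end{equation*}
Applying $A^{-1}$ and using $0\leq\gamma(c)n\leq\gamma(0)n$, we get \eqref{keyid}. Adding $dAw=dn$ to both sides and using Duhamel's formula, we get \eqref{duh}.
\end{proof}

The remaining results of this section are conditional on the following bounds, which will be verified in Section 5:
\begin{equation*}
\mathrm{(F)}:\quad\sup_{t<\Tm}\big(\|u(t)\|_{12}+\|c(t)\|_{12}\big)<\infty,\qquad
\begin{cases}
\displaystyle\sup_{t<\Tm}\int_{(t-1)_+}^t\|n(s)\|_{3/2}^2\,ds<\infty&\text{if }N=2,\\[3mm]
\displaystyle\sup_{t<\Tm}\|n(t)\|_{4/3}<\infty&\text{if }N=3.
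\end{cases}
\end{equation*}
They imply that convection has little effect over short times.

\begin{lemma}\label{conv}
Assume $\mathrm{(F)}$. For all $d>0$, $t<\Tm$ and $0<h\leq\min\{1,t\}$,
\begin{equation*}
\int_0^h\|S(d\sigma)g(t-\sigma)\|_\infty\,d\sigma\leq C\big(1+d^{-\frac34}\big)h^{\frac14}.
\end{equation*}
\end{lemma}
\begin{proof}
For $1<p<N$ and $s>0$, formula \eqref{tail} and Lemma \ref{heat}(i) give
\begin{equation*}
\|S(s)g\|_\infty\leq Cs^{\frac12-\frac N{2p}}\|nu\|_p.
\end{equation*}
If $N=2$, we take $p=\frac43$ and use $\|nu\|_{4/3}\leq\|n\|_{3/2}\|u\|_{12}$. By the Cauchy--Schwarz inequality, the integral is at most
\begin{equation*}
Cd^{-\frac14}\int_0^h\sigma^{-\frac14}\|n(t-\sigma)\|_{3/2}\,d\sigma\leq Cd^{-\frac14}h^{\frac14}.
\end{equation*}
If $N=3$, we take $p=\frac65$ and use $\|nu\|_{6/5}\leq\|n\|_{4/3}\|u\|_{12}\leq C$. The integrand is then at most $Cd^{-3/4}\sigma^{-3/4}$, and the claim follows.
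\end{proof}

Next we bound $c$ in terms of $w$. We use the comparison function of \cite{FJ21}; the terms caused by the flow are estimated with Lemma \ref{conv}.

\begin{lemma}\label{cw}
Assume $\mathrm{(F)}$. There is $K_0>0$ such that $c\leq2w+K_0$ in $\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
Let $\Gamma(s)=\int_0^s\gamma(\xi)\,d\xi$. By $\mathrm{(A0)}$,
\begin{equation}\label{Gam}
0\leq s\gamma(s)\leq\Gamma(s)\leq\frac s2+C\qquad\text{for }s\geq0.
\end{equation}
The signal equation and \eqref{keyid} give
\begin{align*}
(\partial_t+A)c&=n-u\cdot\nabla c,\\
(\partial_t+A)w&=n-\gamma(c)n+A^{-1}[\gamma(c)n]-g,\\
(\partial_t+A)\Gamma(c)&=\gamma(c)n-u\cdot\nabla\Gamma(c)-\gamma'(c)|\nabla c|^2+\Gamma(c)-c\gamma(c).
\end{align*}
Hence $z=c-w-\Gamma(c)$ satisfies $\partial_\nu z=0$, $z(0)\leq c_0$ and
\begin{equation*}
z_t+Az\leq g-\nabla\cdot F,\qquad\text{where }F=(c-\Gamma(c))u.
\end{equation*}
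By $\mathrm{(F)}$ we have $\|F\|_6\leq C$. Since $S$ preserves order, Lemma \ref{heat}(i) yields
\begin{equation*}
z(t)\leq\|c_0\|_\infty+\int_0^t\|S(\sigma)g(t-\sigma)\|_\infty\,d\sigma+C\int_0^\infty e^{-\sigma}\big(1+\sigma^{-\frac12-\frac N{12}}\big)d\sigma.
\end{equation*}
The last integral is finite. In the first one, the part with $j\leq\sigma\leq j+1$ is at most $Ce^{-j}$, by $S(\sigma)=S(j)S(\sigma-j)$ and Lemma \ref{conv} with $d=1$. Thus $z\leq C$, and \eqref{Gam} completes the proof.
\end{proof}

For $T\in(t_0,\Tm)$ we now define
\begin{equation*}
M_T=\max_{t\leq T}\|w(t)\|_\infty,\qquad d_T=\min\{1,\gamma(2M_T+K_0)\},\qquad h_0=\min\Big\{t_0,\frac1{2\gamma(0)}\Big\}.
\end{equation*}

\begin{lemma}\label{step}
Assume $\mathrm{(F)}$. For all $T\in(t_0,\Tm)$ and $h\in(0,h_0]$,
\begin{equation}\label{stepest}
M_T\leq2\sup_{t\leq T}\|S(d_Th)w(t)\|_\infty+Cd_T^{-\frac34}h^{\frac14}+C.
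\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{cw}, $(d_T-\gamma(c))n\leq0$ in $\Omega\times[0,T]$. For $t\in[t_0,T]$, we therefore infer from \eqref{keyid}, \eqref{duh} and Lemma \ref{conv} that
\begin{equation*}
w(t)\leq S(d_Th)w(t-h)+\gamma(0)hM_T+Cd_T^{-\frac34}h^{\frac14}.
\end{equation*}
For $t\leq t_0$ we have $w\leq C$. As $\gamma(0)h\leq\frac12$, the term containing $M_T$ can be absorbed.
\end{proof}

It remains to choose $h$. From now on we fix
\begin{equation*}
\varepsilon_0=\frac1{32C_\Omega},
\end{equation*}
with $C_\Omega$ from Lemma \ref{nash}. In the plane we use the following non-concentration condition: there are $L,\chi>0$ and $K\geq0$ such that
\begin{equation}\label{nonconc}
\frac1{\gamma(s)}\leq Le^{\chi s}\ \text{ for }s\geq0\quad\text{and}\quad\chi\eta\leq\varepsilon_0,\quad\text{where }\eta=\sup_{t<\Tm}\io(n-K)_+\,dx.
\end{equation}

\begin{proposition}\label{cbound}
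Assume $\mathrm{(F)}$. If $N=2$, assume \eqref{nonconc}. If $N=3$, assume that $1/\gamma(s)\leq L(1+s)^k$ with some $L>0$ and $k\in(0,3)$. Then $w$ and $c$ are bounded in $\Omega\times[0,\Tm)$.
\end{proposition}
\begin{proof}
By Lemma \ref{cw}, it suffices to bound $M_T$ independently of $T$.

Let $N=2$. Since $n\leq K+(n-K)_+$, we deduce from \eqref{tail} and \eqref{nashest} that for $0<\sigma\leq1$,
\begin{equation*}
\|S(\sigma)w\|_\infty\leq K+C_\Omega\eta\int_\sigma^\infty e^{-s}\Big(1+\frac1s\Big)ds\leq C_\Omega\eta\log\frac1\sigma+C.
\end{equation*}
We take $h=h_0d_T^3$ in \eqref{stepest} and use $\log(1/d_T)\leq2\chi M_T+C$. This gives
\begin{equation*}
M_T\leq8C_\Omega\eta\log\frac1{d_T}+C\leq16C_\Omega\chi\eta M_T+C\leq\frac12M_T+C.
\end{equation*}

Let $N=3$. In the same way,
\begin{equation*}
\|S(\sigma)w\|_\infty\leq C_\Omega\|n\|_{4/3}\int_\sigma^\infty e^{-s}\big(1+s^{-\frac98}\big)ds\leq C\sigma^{-\frac18}.
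\end{equation*}
With $h=h_0d_T^{5/3}$, both $(d_Th)^{-1/8}$ and $d_T^{-3/4}h^{1/4}$ are constant multiples of $d_T^{-1/3}$. Hence \eqref{stepest} yields
\begin{equation*}
M_T\leq Cd_T^{-\frac13}\leq C(1+M_T)^{\frac k3},
\end{equation*}
which bounds $M_T$ because $k<3$.
\end{proof}

\section{Global Existence and Boundedness of Classical Solutions}
We first show that $\mathrm{(F)}$ and an upper bound of $w$ control the whole solution. We then verify the hypotheses of Proposition \ref{cbound} in each dimension.

\subsection{A Boundedness Criterion}
In this subsection we assume $\mathrm{(F)}$ and that $w$ is bounded in $\Omega\times[0,\Tm)$. By Lemma \ref{cw}, $c$ is then bounded as well. Thus there is $d_1>0$ such that
\begin{equation*}
d_1\leq\gamma(c)\leq d_2:=\gamma(0)\quad\text{and}\quad|\gamma'(c)|\leq C\qquad\text{in }\Omega\times[0,\Tm).
\end{equation*}
Without a flow, one can show at this stage that $w$ is H\"older continuous; see \cite{JLZ22} and also \cite{BDD25}. We need only the following weaker property. Its proof combines \eqref{duh} with Widman's hole-filling device \cite{Widman}.

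\begin{lemma}\label{form}
For each $\varepsilon>0$ there is $C_\varepsilon>0$ such that for all $t<\Tm$ and $\varphi\in C^1(\overline\Omega)$,
\begin{equation*}
\io n(t)\varphi^2dx\leq\varepsilon\io|\nabla\varphi|^2dx+C_\varepsilon\io\varphi^2dx.
\end{equation*}
\end{lemma}
\begin{proof}
For $\sigma>0$ put
\begin{equation*}
z_\sigma(t)=w(t)-S(\sigma)w(t)=\int_0^\sigma S(s)n(t)\,ds,\qquad\omega(\sigma)=\sup_{t<\Tm}\|z_\sigma(t)\|_\infty.
\end{equation*}
The function $\omega$ is positive and non-decreasing, and it is bounded because $0\leq z_\sigma\leq w$. We claim that $\omega(0+)=0$.

Let $R=a^2(d_2+1)$ with $a$ from Lemma \ref{heat}, and let $0<\sigma\leq\min\{t_0,\frac1{2R}\}$. For $t\geq t_0$ we use \eqref{duh} with $h=\sigma$, once for $d=d_1$ and once for $d=d_2$. By \eqref{keyid} and Lemma \ref{conv},
\begin{equation*}
S(d_2\sigma)w(t-\sigma)-C\sigma^{\frac14}\leq w(t)\leq S(d_1\sigma)w(t-\sigma)+C\sigma^{\frac14}.
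\end{equation*}
We apply $S(\sigma)$ to the left inequality and subtract the result from the right one. In view of \eqref{tail}, this gives
\begin{equation*}
z_\sigma(t)\leq I_1+C\sigma^{\frac14},\qquad\text{where }I_1=\int_{d_1\sigma}^{(d_2+1)\sigma}S(s)n(t-\sigma)\,ds.
\end{equation*}
Let $I_2=\int_{R\sigma}^{2R\sigma}S(s')n(t-\sigma)\,ds'$. Integrating \eqref{harnack} in $s$ and $s'$, we find that $I_1\leq BI_2$ pointwise, with $B=(2R/d_1)^{N/2}$. The two intervals of integration do not overlap, so $I_1+I_2\leq\omega(2R\sigma)$. Consequently $I_1\leq\frac B{B+1}\omega(2R\sigma)$. For $t\leq t_0$ we simply have $z_\sigma(t)\leq C\sigma$. Altogether,
\begin{equation*}
\omega(\sigma)\leq\frac B{B+1}\,\omega(2R\sigma)+C\sigma^{\frac14},
\end{equation*}
and the claim follows upon letting $\sigma\searrow0$.

Now fix $\sigma$ with $2\omega(\sigma)\leq\varepsilon$, and put $\zeta=z_\sigma(t)+\omega(\sigma)$. Then $\omega(\sigma)\leq\zeta\leq\varepsilon$ and $\partial_\nu\zeta=0$. By \eqref{nashest} and conservation of mass, there is $C'_\varepsilon$ independent of $t$ such that
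\begin{equation*}
-\Delta\zeta=n-S(\sigma)n-z_\sigma\geq n-C'_\varepsilon.
\end{equation*}
Multiplying by $\varphi^2/\zeta$ and integrating by parts, we obtain
\begin{equation*}
\frac1\varepsilon\io n\varphi^2dx-\frac{C'_\varepsilon}{\omega(\sigma)}\io\varphi^2dx\leq\io\Big(2\frac\varphi\zeta\nabla\varphi\cdot\nabla\zeta-\frac{\varphi^2}{\zeta^2}|\nabla\zeta|^2\Big)dx\leq\io|\nabla\varphi|^2dx.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{L2}
We have $\sup_{t<\Tm}\|n(t)\|_2<\infty$.
\end{lemma}
\begin{proof}
Testing the first equation of \eqref{sys} by $2n$ and using Young's inequality, we get
\begin{equation}\label{L2a}
\frac d{dt}\|n\|_2^2+\|n\|_2^2+d_1\|\nabla n\|_2^2\leq\|n\|_2^2+C\io n^2|\nabla c|^2dx\leq C\big(\|n\|_3^3+\|\nabla c\|_6^6+1\big).
\end{equation}
Since $c$ is bounded, the Gagliardo--Nirenberg inequality and $\mathrm{(F)}$ give
\begin{equation*}
\|\nabla c\|_6^6\leq C\|c\|_{W^{2,3}(\Omega)}^3,\qquad\|u\cdot\nabla c\|_3^3\leq\|u\|_6^3\|\nabla c\|_6^3\leq C\|c\|_{W^{2,3}(\Omega)}^{3/2}.
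\end{equation*}
We apply Lemma \ref{heat}(iii) to $c_t+Ac=n-u\cdot\nabla c$ and absorb the convective term by Young's inequality. It follows that
\begin{equation*}
\int_0^te^s\|\nabla c\|_6^6\,ds\leq C\int_0^te^s\|n\|_3^3\,ds+Ce^t.
\end{equation*}
Hence \eqref{L2a} implies
\begin{equation}\label{L2b}
e^t\|n(t)\|_2^2+d_1\int_0^te^s\|\nabla n\|_2^2\,ds\leq C\int_0^te^s\|n\|_3^3\,ds+Ce^t.
\end{equation}
Lemma \ref{form} with $\varphi=n$ and Young's inequality show that $\|n\|_3^3\leq2\varepsilon\|\nabla n\|_2^2+C''_\varepsilon$ for every $\varepsilon>0$. Inserting this into \eqref{L2b} with small $\varepsilon$, we obtain the assertion.
\end{proof}

\begin{proposition}\label{criterion}
If $\mathrm{(F)}$ holds and $w$ is bounded in $\Omega\times[0,\Tm)$, then $\Tm=\infty$ and the solution is uniformly-in-time bounded.
\end{proposition}
\begin{proof}
We start with the velocity. Since $\|\cA^\alpha e^{-t\cA}\|_{L^2\to L^2}\leq Ct^{-\alpha}e^{-\mu t}$ for some $\mu>0$, Duhamel's formula gives
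\begin{equation*}
\|\cA^\alpha u(t)\|_2\leq C+C\sup_{s\leq t}\big(\|n(s)\|_2+\kappa\|u(s)\|_{12}\|\nabla u(s)\|_{12/5}\big).
\end{equation*}
If $\kappa=1$, then $N=2$, and since $\|u\|_2\leq C$,
\begin{equation*}
\|\nabla u\|_{12/5}\leq C\|\cA^{\frac7{12}}u\|_2\leq C\|\cA^\alpha u\|_2^{\frac7{12\alpha}},\qquad\text{with }\frac7{12\alpha}<1.
\end{equation*}
In either case, Lemma \ref{L2} shows that $\|u\|_\infty\leq C\|\cA^\alpha u\|_2\leq C$.

Next we test the signal equation by $-2\Delta c$. Using $\|\nabla c\|_2^2\leq\|c\|_2\|\Delta c\|_2$ and Young's inequality, we find that $\frac d{dt}\|\nabla c\|_2^2+2\|\nabla c\|_2^2\leq C$. Thus $n-u\cdot\nabla c$ is bounded in $L^2(\Omega)$. As $\frac12+\frac N8<1$, Lemma \ref{heat}(i) gives $\|\nabla c\|_4\leq C$.

For $p\geq2$ we now test the first equation by $pn^{p-1}$. With constants independent of $p$, we get
\begin{equation*}
\frac d{dt}\io n^pdx+d_1\|\nabla n^{\frac p2}\|_2^2\leq Cp^2\io n^p|\nabla c|^2dx\leq Cp^2\|n^{\frac p2}\|_4^2.
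\end{equation*}
By $\|f\|_4\leq C\|f\|_{H^1(\Omega)}^{9/10}\|f\|_1^{1/10}$ and Young's inequality, this yields
\begin{equation*}
\frac d{dt}\io n^pdx+\io n^pdx\leq Cp^{20}\Big(\io n^{\frac p2}dx\Big)^2.
\end{equation*}
The Moser--Alikakos iteration along $p=2^j$ then gives $\|n\|_\infty\leq C$. Finally, $n-u\cdot\nabla c$ is bounded in $L^4(\Omega)$, so Lemma \ref{heat}(i) gives $\|\nabla c\|_\infty\leq C$. The conclusion follows from Theorem \ref{local}.
\end{proof}

\subsection{The Navier--Stokes Coupling in Dimension Two}
Here $N=2$. We first bound the velocity using nothing about $n$ except its mass. The force is removed by a strongly damped Stokes flow, a device familiar from randomly forced fluids \cite{Flandoli}. For related $L^p$ estimates under different assumptions on the force, see \cite{FW24}.

\begin{lemma}\label{fluid}
If $N=2$, then $\sup_{t<\Tm}\|u(t)\|_{12}<\infty$.
\end{lemma}
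\begin{proof}
For $\lambda\geq1$ let
\begin{equation*}
v(t)=\int_0^te^{-\lambda s}e^{-s\cA}\cP[n(t-s)\nabla\Phi]\,ds.
\end{equation*}
Since $\|n\nabla\Phi\|_1\leq C$, Lemma \ref{stokes} gives, with constants independent of $\lambda$,
\begin{equation*}
\|v\|_r\leq C_r\lambda^{-\frac1r}\quad\text{for }1<r<\infty,\qquad\|\nabla v\|_{8/5}\leq C.
\end{equation*}
The difference $z=u-v$ is a strong solution of
\begin{equation}\label{zeq}
z_t+\cA z=\lambda v-\kappa\cP[(u\cdot\nabla)u],\qquad z(0)=u_0.
\end{equation}
We test \eqref{zeq} by $z$. Because $\io(u\cdot\nabla)u\cdot z\,dx=-\io(u\cdot\nabla)z\cdot v\,dx$, we get
\begin{equation*}
\frac12\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\leq\lambda\|v\|_2\|z\|_2+\big(C_S\|\nabla z\|_2+\|v\|_4\big)\|v\|_4\|\nabla z\|_2,
\end{equation*}
where $C_S$ is the constant in the Sobolev inequality $\|z\|_4\leq C_S\|\nabla z\|_2$. We fix $\lambda$ so large that $C_S\|v\|_4\leq\frac14$. The inequalities of Young and Poincar\'e then give $\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\leq C$, whence
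\begin{equation}\label{zen}
\|z(t)\|_2^2+\int_{(t-1)_+}^t\|\nabla z\|_2^2\,ds\leq C.
\end{equation}

Next, let $y=1+\|\cA^{1/4}z\|_2^2$. Since $D(\cA^{1/4})\hookrightarrow L^4(\Omega)$, we have $\|u\|_4\leq Cy^{1/2}$ and $\|\cA^{1/2}z\|_4\leq C\|\cA^{3/4}z\|_2$. Moreover,
\begin{equation*}
\|(u\cdot\nabla)u\|_{4/3}\leq\|u\|_4\|\nabla z\|_2+\|u\|_8\|\nabla v\|_{8/5}\leq Cy^{\frac12}(1+\|\nabla z\|_2).
\end{equation*}
Testing \eqref{zeq} by $\cA^{1/2}z$, we therefore obtain
\begin{equation*}
\frac12y'+\|\cA^{\frac34}z\|_2^2\leq Cy^{\frac12}(1+\|\nabla z\|_2)\|\cA^{\frac34}z\|_2,
\end{equation*}
and so $y'\leq C(1+\|\nabla z\|_2^2)y$. By \eqref{zen}, this implies $y(t)\leq Cy(s)$ for $(t-t_0)_+\leq s\leq t$. For $t\geq t_0$ we average over $s$ and use $y\leq C(1+\|\nabla z\|_2^2)$ together with \eqref{zen}. It follows that $y\leq C$, and hence $\|u\|_4\leq C$.

Finally, we write $(u\cdot\nabla)u=\nabla\cdot(u\otimes u)$. Duhamel's formula and Lemma \ref{stokes} give
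\begin{equation*}
\|u(t)\|_{12}\leq C+C\int_0^te^{-\mu s}s^{-\frac{11}{12}}\big(\|u(t-s)\|_4^2+\Lambda\big)ds\leq C.\qedhere
\end{equation*}
\end{proof}

With this bound, the duality estimate used for the Stokes coupling in \cite{TiW23} becomes available for $\kappa=1$.

\begin{lemma}\label{F2}
If $N=2$ and \eqref{nonconc} holds, then $\mathrm{(F)}$ holds.
\end{lemma}
\begin{proof}
The bounds for $\|u\|_{12}$ and $\|c\|_{12}$ follow from Lemma \ref{fluid} and from \eqref{cLr} with $p=1$. By \eqref{cduh},
\begin{equation*}
c\leq\|c_0\|_\infty+K+\tilde c,\qquad\text{where }\tilde c(t)=\int_0^tU(t,s)(n(s)-K)_+\,ds.
\end{equation*}
For each integer $j\geq1$, estimate \eqref{nashest} gives
\begin{equation*}
\|\tilde c\|_j\leq C_\Omega\eta\int_0^\infty e^{-s}\big(1+s^{\frac1j-1}\big)ds\leq2C_\Omega\eta j.
\end{equation*}
Since $j^j\leq e^jj!$ and $6eC_\Omega\chi\eta\leq\frac{6e}{32}<1$, we infer that
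\begin{equation*}
\io\gamma(c)^{-3}dx\leq C\io e^{3\chi\tilde c}dx\leq C\Big(|\Omega|+\sum_{j\geq1}(6eC_\Omega\chi\eta)^j\Big)\leq C.
\end{equation*}
H\"older's inequality now yields
\begin{equation}\label{coer}
\|n\|_{3/2}^2\leq\|\gamma(c)^{-1}\|_3\io\gamma(c)n^2dx\leq C\io\gamma(c)n^2dx.
\end{equation}

Let $y=\io nw\,dx\geq0$. Testing the first equation of \eqref{sys} by $w$, we get
\begin{equation*}
\frac12y'+\io\gamma(c)n^2dx=\io\gamma(c)nw\,dx+\io nu\cdot\nabla w\,dx\leq\gamma(0)y+\|n\|_{3/2}\|u\|_{12}\|\nabla w\|_4.
\end{equation*}
By \eqref{tail} and \eqref{nashest} we have $\|w\|_3\leq C\Lambda$, so $y\leq C\|n\|_{3/2}$. Elliptic regularity and interpolation give
\begin{equation*}
\|\nabla w\|_4\leq C\|n\|_{4/3}\leq C\Lambda^{\frac14}\|n\|_{3/2}^{3/4}.
\end{equation*}
The right-hand side of the differential inequality is thus at most $C(1+\|n\|_{3/2}^{7/4})$. By \eqref{coer} and Young's inequality, there is $\delta>0$ such that
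\begin{equation*}
y'+y+\delta\|n\|_{3/2}^2\leq C.
\end{equation*}
Hence $y$ is bounded, and an integration over $((t-1)_+,t)$ completes the proof.
\end{proof}

Lemma \ref{F2}, Proposition \ref{cbound} and Proposition \ref{criterion} together give the following statement.

\begin{proposition}\label{planar}
If $N=2$ and \eqref{nonconc} holds, then $\Tm=\infty$ and the solution is uniformly-in-time bounded.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{TH1}.}
Take $K=0$ and $\chi=\varepsilon_0/\Lambda$, so that $\chi\eta=\varepsilon_0$. By $\mathrm{(A0)}$ and $\mathrm{(A1)}$, there is $L>0$ with $1/\gamma(s)\leq Le^{\chi s}$ for all $s\geq0$. Thus \eqref{nonconc} holds, and Proposition \ref{planar} applies.\qed

\subsection{The Stokes Coupling in Dimension Three}
When $N=3$, conservation of mass bounds $u$ only in $L^r(\Omega)$ with $r<3$, which is too weak for $\mathrm{(F)}$. We therefore estimate $n$ first, in a way that does not involve $u$. Integrals of functions of $(n,c)$ are unaffected by incompressible transport, a fact exploited for logarithmic sensitivities in \cite{BLM18}. The functional below extends $\io(1+\gamma(c))n^2dx$, which was used for \eqref{free} with $k\leq1$ in \cite{FJ21}, to exponents less than two.

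Here and in Section 6 we abbreviate $\gamma=\gamma(c)$ and set
\begin{equation}\label{XY}
X=\nabla\log(\gamma(c)n),\qquad Y=\nabla\log\gamma(c),\qquad\text{so that}\quad\nabla\log n=X-Y.
\end{equation}
Under $\mathrm{(A2)}$ or $\mathrm{(A3)}$ the motility is convex, and therefore
\begin{equation}\label{convex}
s|\gamma'(s)|\leq\gamma(0)-\gamma(s)\leq\gamma(0)\qquad\text{for }s\geq0.
\end{equation}

\begin{lemma}\label{Lq}
Let $N=3$ and assume $\mathrm{(A2)}$. There is $q>\frac43$ such that $\sup_{t<\Tm}\|n(t)\|_q<\infty$.
\end{lemma}
\begin{proof}
We first choose the functional. Let $\beta=1+\frac1k>\frac43$. There is $q$ such that
\begin{equation}\label{q}
\frac43<q<\min\{\beta,2\}\qquad\text{and}\qquad q(2-q)\gamma(0)<1.
\end{equation}
Indeed, if $k\leq1$ we take $q$ close to $2$. If $k>1$ we take $q$ close to $\beta$ and note that $\beta(2-\beta)\gamma(0)=(1-k^{-2})\gamma(0)<1$. Put
\begin{equation*}
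b=2q-3,\qquad H(\xi)=\exp\int_0^\xi\frac{q-1}{1+bs}\,ds\qquad\text{for }0\leq\xi\leq\gamma(0).
\end{equation*}
If $b<0$, then $b>-\frac13$ and $q(2-q)>\frac34$, so $\gamma(0)<\frac43$. Hence $1+b\xi\geq\frac59$ on $[0,\gamma(0)]$ in all cases, and $1\leq H\leq C$. We have
\begin{equation}\label{Hder}
H'=\frac{(q-1)H}{1+b\xi},\qquad H''=\frac{(q-1)(2-q)H}{(1+b\xi)^2},\qquad(1+\xi)H'-(q-1)H=\frac{2(q-1)(2-q)\xi H}{1+b\xi}.
\end{equation}

Let $y=\io n^qH\,dx$, where $H$ and its derivatives are evaluated at $\gamma(c)$. The convective terms add up to $\io u\cdot\nabla(n^qH)\,dx=0$, so
\begin{equation}\label{yprime}
y'=q\io n^{q-1}H\Delta(\gamma n)\,dx+\io n^qH'\gamma'(c)\Delta c\,dx+\io H'|\gamma'(c)|n^q(c-n)\,dx.
\end{equation}
After an integration by parts, the first term equals
\begin{equation*}
-\io\gamma n^q\Big(q(q-1)H|X|^2+q\big(\gamma H'-(q-1)H\big)X\cdot Y\Big)dx.
\end{equation*}
Since $\gamma'(c)\nabla c=\gamma Y$, the second term equals
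\begin{equation*}
-\io n^q\Big(q\gamma H'(X-Y)\cdot Y+\gamma^2H''|Y|^2+H'\gamma''(c)|\nabla c|^2\Big)dx,
\end{equation*}
and here $\gamma''(c)|\nabla c|^2\geq\beta\gamma|Y|^2$ by $\mathrm{(A2)}$. In the third term we use $n^q(c-n)\leq c^{q+1}$ and \eqref{convex}. It is thus at most $C\io c^qdx$, which is bounded by \eqref{cLr} with $p=1$. We arrive at
\begin{equation*}
y'+\io\gamma n^qQ\,dx\leq C,
\end{equation*}
where
\begin{equation*}
Q=q(q-1)H|X|^2+q\big((1+\gamma)H'-(q-1)H\big)X\cdot Y+\big(\gamma H''+(\beta-q)H'\big)|Y|^2.
\end{equation*}
With $Z=Y/(1+b\gamma)$, the identities \eqref{Hder} give
\begin{equation*}
\frac Q{(q-1)H}=q\big|X+(2-q)\gamma Z\big|^2+\Big((2-q)\gamma\big(1-q(2-q)\gamma\big)+(\beta-q)(1+b\gamma)\Big)|Z|^2.
\end{equation*}
By \eqref{q}, the coefficient of $|Z|^2$ is at least $\frac59(\beta-q)>0$. Hence there is $\delta>0$ such that
\begin{equation}\label{ode}
y'+\delta D\leq C,\qquad\text{where }D=\io\gamma n^q\big(|X|^2+|Y|^2\big)dx.
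\end{equation}

It remains to bound $y$ in terms of $D$. The function $\psi=(\gamma n^q)^{1/2}$ satisfies $2\nabla\psi=\psi(qX-(q-1)Y)$, and $\|\psi\|_1\leq C$ because $q<2$. Sobolev's inequality gives
\begin{equation*}
\|\gamma n^q\|_3=\|\psi\|_6^2\leq C(D+1).
\end{equation*}
Since $\gamma^{-1/k}$ is concave, there is $L>0$ such that
\begin{equation}\label{alg}
1/\gamma(s)\leq L(1+s)^k\qquad\text{for }s\geq0.
\end{equation}
As $\frac{3k}2<\frac92$, H\"older's inequality yields
\begin{equation}\label{yD}
y\leq C\|\gamma n^q\|_3\|\gamma(c)^{-1}\|_{3/2}\leq C(D+1)\big(1+\|c\|_{9/2}\big)^k.
\end{equation}
Define $p$ by $\frac1p=\frac59+\frac4{9q}$. Then $\|n\|_p\leq\Lambda^{5/9}\|n\|_q^{4/9}$, and $\frac1p-\frac29<\frac23$ because $q>\frac43$. Fix $T<\Tm$ and let $y_T=1+\max_{[0,T]}y$. By \eqref{cLr}, we have $\|c\|_{9/2}\leq Cy_T^{4/(9q)}$ on $[0,T]$. Thus \eqref{ode} and \eqref{yD} imply
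\begin{equation*}
y'+\frac y{Cy_T^\theta}\leq C\quad\text{on }[0,T],\qquad\text{where }\theta=\frac{4k}{9q}<1.
\end{equation*}
It follows that $y_T\leq1+y(0)+Cy_T^\theta$. Hence $y_T$ is bounded independently of $T$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH2}.}
Let $q>\frac43$ be as in Lemma \ref{Lq}, so that $\frac32(\frac1q-\frac1{12})<1$. By \eqref{cLr}, $\|c\|_{12}$ is bounded. Since $\kappa=0$, Duhamel's formula and Lemma \ref{stokes} bound $\|u\|_{12}$ as well. Thus $\mathrm{(F)}$ holds. In view of \eqref{alg}, Proposition \ref{cbound} shows that $w$ is bounded, and Proposition \ref{criterion} completes the proof.\qed

\section{Exponentially Decaying Motilities in Dimension Two}
For exponential motilities and large mass, condition \eqref{nonconc} cannot be checked with $K=0$. We verify it instead on bounded time intervals by an entropy estimate. This estimate uses only the first two equations of \eqref{sys} and contains no reference to the size of $u$.

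\begin{lemma}\label{entropy}
Assume $\mathrm{(A3)}$ and let $G(\xi)=\xi+\frac{\xi^3}6$. Then for $0<t<\Tm$,
\begin{equation*}
\frac d{dt}\io n\big(\log n+G(\gamma(c))\big)dx\leq\frac32\Lambda.
\end{equation*}
\end{lemma}
\begin{proof}
Denote the integral by $E$. We use the notation \eqref{XY} and evaluate $G$ and its derivatives at $\gamma(c)$. As in \eqref{yprime}, convection does not contribute, and
\begin{equation*}
E'=\io(\log n+G)\Delta(\gamma n)\,dx+\io nG'\gamma'(c)\Delta c\,dx+\io G'|\gamma'(c)|n(c-n)\,dx.
\end{equation*}
The first term equals
\begin{equation*}
-\io\gamma n\big(|X|^2+(\gamma G'-1)X\cdot Y\big)dx.
\end{equation*}
By $\mathrm{(A3)}$ we have $\gamma''(c)|\nabla c|^2\geq\gamma|Y|^2$, so the second term equals
\begin{equation*}
-\io n\Big(\gamma G'(X-Y)\cdot Y+\gamma^2G''|Y|^2+G'\gamma''(c)|\nabla c|^2\Big)dx\leq-\io\gamma n\big(G'X\cdot Y+\gamma G''|Y|^2\big)dx.
\end{equation*}
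Since $0<\gamma\leq1$, we have $G'\leq\frac32$. By \eqref{convex}, the third term is therefore at most $\frac32\Lambda$. Inserting $G'=1+\frac{\gamma^2}2$ and $G''=\gamma$, we obtain
\begin{equation*}
E'+\io\gamma n\Big(|X|^2+\gamma\Big(1+\frac\gamma2+\frac{\gamma^2}2\Big)X\cdot Y+\gamma^2|Y|^2\Big)dx\leq\frac32\Lambda.
\end{equation*}
As $1+\frac\gamma2+\frac{\gamma^2}2\leq2$, the quadratic form is at least $(|X|-\gamma|Y|)^2\geq0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH3}.}
Part (ii) is Proposition \ref{planar} with $K=0$.

For part (i), we integrate the inequality of Lemma \ref{entropy} and use $0\leq G(\gamma(c))\leq\frac76$. This gives \eqref{entgrowth} for $t<\Tm$. Since $\log\gamma$ is convex and tends to $-\infty$,
\begin{equation*}
\frac1{\gamma(s)}\leq\frac{e^{\chi s}}{\gamma(0)}\quad\text{for }s\geq0,\qquad\text{where }\chi=-\frac{\gamma'(0)}{\gamma(0)}>0.
\end{equation*}
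Suppose that $\Tm<\infty$. For $K>1$, we deduce from \eqref{entgrowth} that
\begin{equation*}
\sup_{t<\Tm}\io(n-K)_+\,dx\leq\frac1{\log K}\sup_{t<\Tm}\io\big(n\log n+e^{-1}\big)dx\leq\frac{C(1+\Tm)}{\log K}.
\end{equation*}
Thus \eqref{nonconc} holds for sufficiently large $K$. Proposition \ref{planar} then gives $\Tm=\infty$, a contradiction. Hence the solution is global, and \eqref{entgrowth} holds for all $t>0$.\qed

\end{document}
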